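\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\sC}{\mathsf C}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Unconditional expansions for longest increasing subsequences]{Unconditional asymptotic expansions for longest increasing subsequences and the structure of their terms}
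\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the distribution of the length of a longest increasing subsequence of a uniform random permutation of $n$ letters has a complete asymptotic expansion in powers of $n^{-1/3}$. It holds uniformly for all lengths, with a remainder that decays exponentially in both tails. Bornemann obtained this expansion near the mode under a tameness hypothesis on complex zeros; we show that the hypothesis fails as formulated, and we do not use it. We also prove his conjecture that every correction term is a linear combination of derivatives of the Tracy--Widom distribution with rational polynomial coefficients. The underlying differential operators are given by an explicit recursion, and they are the same for every row of the Robinson--Schensted shape. Further results are complete expansions of the expected value and the variance, the analogous theorem for involutions, and proofs of conjectures of Shinault--Tracy and of Bornemann on the resolvent of the Airy kernel.
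\end{abstract}
\keywords{random permutations, Tracy--Widom distribution, de-Poissonization, loop equations}
\subjclass[2020]{05A16, 60B20, 60C05, 47B35}
\maketitle

\section{Introduction}

Let $L_n$ be the length of a longest increasing subsequence of a uniform random permutation of $\{1,\ldots,n\}$. Equivalently, $L_n$ is the first part of the shape $\lambda_1\geq\lambda_2\geq\cdots$ that the Robinson--Schensted correspondence assigns to the permutation. This paper is about the behavior of $\prob(L_n\leq l)$ for large $n$, to all orders, in terms of the variable
\[
t_l(n):=\frac{l-2\sqrt n}{n^{1/6}}.
\]

\subsection*{Prior work}

\subsubsection*{Limit laws}
Let $K_0(x,x')=\int_0^\infty\Ai(x+r)\Ai(x'+r)\,dr$ be the Airy kernel and put
\[
F(t;\xi):=\det(I-\xi K_0)|_{L^2(t,\infty)},\qquad F(t):=F(t;1).
\]
Then $F$ is the GUE Tracy--Widom distribution \cite{TW}. Baik, Deift and Johansson \cite{BDJ} proved that $\prob(L_n\leq l)-F(t_l(n))\to0$ and that the moments converge. For fixed $\kappa\geq1$, the row $\lambda_\kappa$ has in the same scaling the limit distribution \cite{BOO,Jo2,Ok}
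\begin{equation}\label{eq:Fkappa}
F_{[\kappa]}(t):=\Pi_\kappa F(t;\cdot),\qquad\text{where}\quad \Pi_\kappa f:=\sum_{i=0}^{\kappa-1}\frac{(-1)^i}{i!}f^{(i)}(1).
\end{equation}

\subsubsection*{Expansions}
The more accessible object is the Poisson generating function
\[
P(z;l):=e^{-z}\sum_{n=0}^\infty\prob(L_n\leq l)\frac{z^n}{n!}.
\]
Baik and Jenkins \cite{BJ} found its first correction term for large real $z$. With Johansson's de-Poissonization lemma \cite{Jo1} they deduced an error $O(n^{-1/6}\sqrt{\log n})$ in the limit law of $L_n$. Forrester and Mays \cite{FM} conjectured a first correction of order $n^{-1/3}$.

Bornemann \cite{B1} expanded $P(z;l)$ to all orders for real $z$, one algebraic step being completed by Yao and Zhang \cite{YZ}. His main result \cite[Thm.~5.1]{B1} is
\begin{equation}\label{eq:old}
\prob(L_n\leq l)=F(t)+\sum_{j=1}^mF_j^D(t)\,n^{-j/3}+O(n^{-(m+1)/3}),\qquad t=t_l(n)\text{ bounded},
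\end{equation}
with smooth functions $F^D_j$. It is conditional on a \emph{tameness hypothesis} about the zeros of $P(z;l)$, which serves to verify the growth conditions of Jacquet and Szpankowski \cite{JS}. His expansions of the mean and the variance require in addition a \emph{uniform tails hypothesis} and a \emph{uniform strip hypothesis} \cite[\S7]{B1}.

Recently Xia \cite{Xia}, in proving that the law of $L_n$ is log-concave for large $n$, extracted coefficients from $P(z;l)$ without any assumption on zeros. He starts from the bound $|P(z;l)|\leq e^{(|z|-\Re z)/2}$, which follows from a unitary group integral, and he obtains a quantitative approximation by the Tracy--Widom density. This is the closest unconditional work known to us.

\subsubsection*{Linear forms}
Bornemann computed $F_j^D$ for $j\leq10$. In each case he found a linear combination of derivatives of $F$ with coefficients in $\Q[t]$, and he conjectured this for all $j$. He traced the phenomenon to a conjecture of Shinault and Tracy \cite{ST} on certain matrix elements of $(I-K_0)^{-1}$, which he extended to minors \cite[App.~B]{B1}. For the Gaussian and Laguerre ensembles he found the same structure in the first terms, with coefficients independent of $\xi$ \cite{B3}. Liu, Mao and Zhang \cite{LMZ} proved the existence of soft-edge expansions of all orders for a class of unitary ensembles, and the linear structure of the first correction.

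\subsection*{The new results}
Put $L_{n,\kappa}:=\lambda_\kappa-\kappa+1$, so that $L_{n,1}=L_n$. Our main result, Thm.~\ref{thm:main}, involves no hypothesis. For fixed $\kappa\geq1$, $m\geq0$ and $\gamma>0$ it states that
\[
\prob(L_{n,\kappa}\leq l)=F_{[\kappa]}(t)+\sum_{j=1}^m\cD_jF_{[\kappa]}(t)\,n^{-j/3}+O\big(n^{-(m+1)/3}e^{-\gamma|t|}\big),\qquad t=t_l(n),
\]
uniformly for \emph{all} $n\geq1$ and \emph{all} $l\in\Z$. Here $\cD_j$ is a differential operator of order exactly $2j$ with coefficients in $\Q[t]$. It does not depend on $\kappa$ and is given by formula \eqref{eq:D}.

The case $\kappa=1$ makes \eqref{eq:old} unconditional, extends it to the whole range of $l$, and proves the conjectured form of all the $F_j^D$. It implies the uniform tails hypothesis, and it gives complete expansions of the mean and the variance without the strip hypothesis. For instance, with $M_k:=\int_\R t^kF'(t)\,dt$,
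\begin{equation}\label{eq:meanintro}
\E(L_n)=2\sqrt n+M_1n^{1/6}+\frac12+\frac{M_2}{60}n^{-1/6}+\Big(\frac{89}{350}-\frac{M_3}{1400}\Big)n^{-1/2}+O(n^{-5/6}),
\end{equation}
as predicted in \cite{B1}. These results cannot be reached by verifying the tameness hypothesis, because it is false as formulated (Thm.~\ref{thm:tame}). We also prove the conjectures of Shinault--Tracy and of Bornemann on minors (Thm.~\ref{thm:minors}).

\subsection*{Generalization: involutions}
Baik and Rains \cite{BR2} proved limit laws for monotone subsequences of random involutions. Expansions were derived in \cite{B2}: under a tameness hypothesis in the fixed-point free cases, formally in the general case, and with a further hypothesis for the linear form of the terms. Thm.~\ref{thm:inv} establishes the expansions and the linear form unconditionally.

\subsection*{Organization of the paper}
Part~I deals with determinants. In Sect.~\ref{sect:loop} we write $F(t;\xi)$ as a series of Coulomb gas integrals and show, by integration by parts, that inserting a polynomial in the power sums amounts to applying a differential operator. In Sect.~\ref{sect:poisson} a Cayley transform turns the Poissonized distribution into a perturbation of that gas, also for complex intensities.

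Part~II deals with fixed $n$. The main theorem is proved in Sect.~\ref{sect:main}, the moments are treated in Sect.~\ref{sect:moments}, and involutions in Sect.~\ref{sect:inv}. The appendices concern the tameness hypothesis and the minors.

We write $\partial=d/dt$, and $[x^k]f$ for a Taylor coefficient. A quantity is $O(n^{-\infty})$ if it is $O(n^{-k})$ for every $k$. Positive constants $c,C$ may change from line to line.

\part*{Part I: Determinants}

\section{Loop Equations for the Airy Kernel Determinant}\label{sect:loop}

We denote the trace norm by $\|\cdot\|_1$ and recall from \cite[Chap.~3]{Si} that
\begin{equation}\label{eq:lip}
|\det(I+A)|\leq e^{\|A\|_1},\qquad|\det(I+A)-\det(I+B)|\leq\|A-B\|_1\,e^{1+\|A\|_1+\|B\|_1}.
\end{equation}
To $\det(I-\xi A^2)=\det(I-\sqrt\xi A)\det(I+\sqrt\xi A)$ these bounds are applied factor by factor.

\subsection{A Coulomb gas representation}
For $\Re\zeta>0$ let $e_\zeta(x)=e^{-\zeta x}\in L^2(0,\infty)$, and let $f\otimes g$ be the operator with kernel $f(x)g(x')$. A function $\phi$ on a contour $\Gamma$ in the right half-plane defines the Hankel operator
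\begin{equation}\label{eq:A}
\bA[\phi;\Gamma]:=\frac1{2\pi i}\int_\Gamma\phi(\zeta)\,e_\zeta\otimes e_\zeta\,d\zeta,\qquad\|\bA[\phi;\Gamma]\|_1\leq\frac1{2\pi}\int_\Gamma|\phi(\zeta)|\frac{|d\zeta|}{2\Re\zeta}.
\end{equation}
Take $\Gamma_\delta:=\delta+i\R$ with any $\delta>0$, and $\phi_t(\zeta):=e^{\zeta^3/3-t\zeta}$. Then $\bA_t:=\bA[\phi_t;\Gamma_\delta]$ has the kernel $\Ai(t+x+x')$, so that $F(t;\xi)=\det(I-\xi\bA_t^2)$. This is an entire function of $t$ and $\xi$, and \eqref{eq:A} gives
\begin{equation}\label{eq:Anorm}
\|\bA_s\|_1\leq\delta^{-3/2}\exp\Big(\frac{\delta^3}3-\delta\Re s+\frac{(\Im s)^2}{4\delta}\Big)\qquad(s\in\CC,\ \delta>0).
\end{equation}

Let $d\mu=\phi\,d\zeta/2\pi i$ on $\Gamma_\delta$, where $\phi$ is a polynomial multiple of $\phi_t$, and let $\psi(\zeta,\eta)$ be $1/(\zeta+\eta)$ plus a polynomial. Consider $K=\iint\psi(\zeta,\eta)\,e_\zeta\otimes e_\eta\,d\mu(\zeta)\,d\mu(\eta)$. In the Fredholm series of $K$ we apply Andr\'eief's identity to the variables $\zeta$, $\eta$ and $x$ in turn, and obtain
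\begin{equation}\label{eq:series}
\det(I-\xi K)=\sum_{N=0}^\infty\frac{(-\xi)^N}{N!^2}\int\det\sC\,\det\big(\psi(\zeta_a,\eta_b)\big)\prod_{a=1}^Nd\mu(\zeta_a)\,d\mu(\eta_a),
\end{equation}
with the Cauchy matrix $\sC:=\big(1/(\zeta_a+\eta_b)\big)_{a,b=1}^N$. If $\psi=1/(\zeta+\eta)$, then $K=\bA[\phi;\Gamma_\delta]^2$.

For a polynomial $g$ in indeterminates $p_1,p_2,\ldots$ we define
\begin{equation}\label{eq:bracket}
\langle g\rangle:=\sum_{N=0}^\infty\frac{(-\xi)^N}{N!^2}\int_{\Gamma_\delta^{2N}}g\,(\det\sC)^2\,e^{p_3/3-tp_1}\prod_{a=1}^N\frac{d\zeta_a\,d\eta_a}{(2\pi i)^2},\qquad p_k=\sum_{a=1}^N\big(\zeta_a^k-(-\eta_a)^k\big).
\end{equation}
The entries of $\sC$ are scalar products of vectors of norm $(2\delta)^{-1/2}$, so $|\det\sC|\leq(2\delta)^{-N}$. Also $|p_k|\leq\prod_a(1+|\zeta_a|)^k(1+|\eta_a|)^k$. Hence \eqref{eq:bracket} converges absolutely and locally uniformly in $(t,\xi)$, and
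\begin{equation}\label{eq:p1}
\langle p_1^k\rangle=(-\partial)^kF(t;\xi)\qquad(k\geq0).
\end{equation}

\subsection{Reduction to differential operators}
The following identities are loop equations, or Virasoro constraints, and their derivation is the usual one for matrix models. For Virasoro constraints on the Airy kernel determinant see Adler, Shiota and van Moerbeke \cite{ASvM}, who used them to derive nonlinear differential equations. We use them as a linear recursion.

\begin{lemma}\label{lem:loop}
Put $p_0:=0$. For every $k\geq2$ and every polynomial $g$,
\begin{equation}\label{eq:loop}
\langle p_k\,g\rangle=\Big\langle t\,p_{k-2}\,g-\sum_{\substack{i+j=k-3\\ i,j\geq1}}p_ip_j\,g-\sum_{j\geq1}j\,p_{j+k-3}\frac{\partial g}{\partial p_j}\Big\rangle.
\end{equation}
\end{lemma}

\begin{proof}
We treat each $N$ separately. Let $(x_1,\ldots,x_{2N})=(\zeta_1,\ldots,\zeta_N,-\eta_1,\ldots,-\eta_N)$, with charges $q_a=1$ for $a\leq N$ and $q_a=-1$ otherwise. Then $p_j=\sum_aq_ax_a^j$ for all $j\geq0$. By Cauchy's determinant formula the density in \eqref{eq:bracket} is
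\[
\varrho=e^{p_3/3-tp_1}\prod_{a<b}(x_a-x_b)^{2q_aq_b}.
\]
It is smooth on the domain of integration and has Gaussian decay. Therefore $\sum_a\partial_{x_a}(x_a^{k-2}g\varrho)$ integrates to zero. Since $q_a^2=1$,
\begin{align*}
\frac1\varrho\sum_a\partial_{x_a}(x_a^{k-2}\varrho)&=p_k-tp_{k-2}+(k-2)\sum_ax_a^{k-3}+\sum_{a\neq b}q_aq_b\frac{x_a^{k-2}-x_b^{k-2}}{x_a-x_b}\\
&=p_k-tp_{k-2}+\sum_{i+j=k-3,\ i,j\geq0}p_ip_j .
\end{align*}
Together with $\sum_ax_a^{k-2}\partial_{x_a}p_j=jp_{j+k-3}$ this gives \eqref{eq:loop}.
\end{proof}

Give $p_k$ the degree $k$ and $t$ the degree $0$. If a monomial of $\Q[t,p_1,p_2,\ldots]$ contains some $p_k$ with $k\geq2$, take the largest such $k$ and replace the monomial by the polynomial on the right of \eqref{eq:loop}. This lowers the degree, so after finitely many steps only monomials $t^ip_1^k$ remain. Replace these by $t^i(-\partial)^k$. We call the resulting linear map the \emph{reduction} $\cR$. Because $p_0=0$, no step produces a nonzero monomial free of all the $p_j$. With \eqref{eq:p1} we have proved:

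\begin{theorem}\label{thm:reduction}
For $g\in\Q[t,p_1,p_2,\ldots]$ and all $\xi\in\CC$ we have $\langle g\rangle=\cR(g)F(t;\xi)$. The differential operator $\cR(g)$ has coefficients in $\Q[t]$, has order at most $\deg g$, and does not depend on $\xi$. It has no term of order zero if $g$ vanishes at $p_1=p_2=\cdots=0$.
\end{theorem}

For example, $\cR(p_2)=0$, $\cR(p_3)=-t\partial$ and $\cR(p_5)=-t^2\partial-\partial^2$.

\subsection{Tail bounds}
If $A$ is a self-adjoint trace class contraction, then $\det(I-\xi A^2)=\E(1-\xi)^X$, where $X$ is a sum of independent Bernoulli variables with $\E X=\tr A^2$. Applying $\Pi_\kappa$ in the variable $\xi$ gives $\prob(X<\kappa)$. Markov's inequality for $X$ and for $2^{-X}$ yields
\begin{equation}\label{eq:markov}
1-\|A\|_1^2\leq\Pi_\kappa\det(I-\xi A^2)\leq2^\kappa e^{-\tr(A^2)/2}.
\end{equation}

\begin{lemma}\label{lem:Ftails}
There is $c>0$ such that, for real $t$, the functions $F_{[\kappa]}(t)-\mathbf 1_{t>0}$ and $t^i\partial^kF_{[\kappa]}(t)$, with any fixed $i\geq0$ and $k\geq1$, are $O(e^{-c|t|^{3/2}})$.
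\end{lemma}

\begin{proof}
For real $t$ the operator $\bA_t$ is a self-adjoint contraction \cite{TW}. As $t\to+\infty$, \eqref{eq:Anorm} with $\delta=\sqrt t$ gives $\|\bA_t\|_1\leq e^{-2t^{3/2}/3}$. As $t\to-\infty$,
\begin{equation}\label{eq:trA}
\tr\bA_t^2=\int_t^\infty(x-t)\Ai(x)^2\,dx\sim\frac2{3\pi}|t|^{3/2}.
\end{equation}
So \eqref{eq:markov} proves the claim for $f:=F_{[\kappa]}-\mathbf 1_{t>0}$.

Now let $|t|\geq2$ and $T=|t|+2$, and let $\|\cdot\|$ be the maximum norm on $[t,t+1]$. By \eqref{eq:Anorm} with $\delta=1/T$, we have $\|\bA_s\|_1\leq CT^{3/2}$ for complex $s$ within distance $T^{-1/2}$ of that interval. By \eqref{eq:lip} and Cauchy's estimate, $\|f^{(M)}\|\leq C_MT^{M/2}e^{CT^{3/2}}$, with $C$ independent of $M$. We insert this into the interpolation inequality
\[
\|f^{(k)}\|\leq C_M\big(\|f\|+\|f\|^{1-k/M}\|f^{(M)}\|^{k/M}\big)
\]
and choose $M$ large in terms of $k$. The claim follows after halving $c$.
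\end{proof}

\section{Expansion of the Poissonized Distribution at Complex Intensities}\label{sect:poisson}

Let $P_\kappa(z;l)$ be the Poisson generating function of the sequence $\prob(L_{n,\kappa}\leq l)$. For an integer $l\geq0$ let
\[
H_l(w):=\big(J_{l+j+k+1}(2w)\big)_{j,k\geq0}
\]
act on $\ell^2$, where $J_k$ is the Bessel function. If the size of the permutation is Poisson distributed with mean $w^2$, then $\{\lambda_i-i\}_{i\geq1}$ is a determinantal point process with kernel $\sum_{k\geq1}J_{a+k}(2w)J_{b+k}(2w)$; see \cite{BOO,Jo2}. The restriction of this kernel to $a,b\geq l$ is $H_l(w)^2$, and $L_{n,\kappa}\leq l$ means that fewer than $\kappa$ points are $\geq l$. Thus
\begin{equation}\label{eq:BOO}
P_\kappa(w^2;l)=\Pi_\kappa\det\big(I-\xi H_l(w)^2\big),
\end{equation}
first for $w>0$ and then, by analyticity, for all $w\in\CC$.

In this section $n\geq1$ need not be an integer. Throughout the rest of the paper we write
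\[
\eps=n^{-1/6},\quad h=n^{-1/3},\quad t=t_l(n),\quad w=\sqrt{n(1+hy)},\quad Y=\frac2h\big(\sqrt{1+hy}-1\big),
\]
where $y\in\CC$ and the roots have nonnegative real part. Then
\begin{equation}\label{eq:scal}
2w\eps=\frac2h+Y,\qquad l\eps=\frac2h+t,\qquad|Y|\leq2|y|.
\end{equation}

\subsection{The Cayley transform}
We use the classical equivalence of Hankel matrices and Hankel integral operators \cite[Chap.~1]{Pe}, scaled to the edge. Put
\[
u=\frac{2+\eps\zeta}{2-\eps\zeta},\qquad V(\zeta)=w(u-u^{-1})-l\log u.
\]
Let $\Sigma_\delta$ be the circle in the half-plane $\Re\zeta>0$ on which $u=e^{\eps(\delta+ix)}$, $|x|\leq\pi/\eps$.

\begin{lemma}\label{lem:cayley}
For every $\delta>0$, the operator $H_l(w)$ is unitarily equivalent to $\bB:=\bA[e^V;\Sigma_\delta]$. With $\Lambda:=2(1+|y|)\sinh\delta+5|y|^2/\delta-t\delta$ we have
\begin{equation}\label{eq:Vbound}
\Re V\leq\Lambda-\frac{\delta x^2}5\quad\text{and}\quad\frac{|d\zeta|}{2\Re\zeta}\leq\frac{dx}{2\delta}\quad\text{on }\Sigma_\delta,\qquad\|H_l(w)\|_1\leq\delta^{-3/2}e^\Lambda.
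\end{equation}
\end{lemma}

\begin{proof}
Let $v_\zeta:=\frac{2\sqrt\eps}{2-\eps\zeta}(u^{-j-1})_{j\geq0}\in\ell^2$. From $e^{w(u-1/u)}=\sum_kJ_k(2w)u^k$ and $du=4\eps(2-\eps\zeta)^{-2}d\zeta$ we get
\[
H_l(w)=\frac1{2\pi i}\int_{\Sigma_\delta}e^{V(\zeta)}\,v_\zeta\otimes v_\zeta\,d\zeta .
\]
Summing a geometric series gives $v_\zeta^Tv_\eta=1/(\zeta+\eta)=\int_0^\infty e_\zeta e_\eta\,dx$. Both families of vectors are total, and in both of them complex conjugation acts by $\zeta\mapsto\bar\zeta$. So $v_\zeta\mapsto e_\zeta$ extends to a unitary map that carries $H_l(w)$ to $\bB$.

On $\Sigma_\delta$ we have $V=2w\sinh(\eps(\delta+ix))-l\eps(\delta+ix)$. By \eqref{eq:scal},
\begin{align*}
\Re V&\leq\frac2{\eps^3}(\sinh\eps\delta-\eps\delta)-t\delta-\frac{2\sinh\eps\delta}{\eps^3}(1-\cos\eps x)+\frac{2|y|}\eps\big|\sinh(\eps(\delta+ix))\big|\\
&\leq2\sinh\delta-t\delta-\frac4{\pi^2}\delta x^2+2|y|(\sinh\delta+|x|).
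\end{align*}
The first bound follows from $4/\pi^2>2/5$ and $2|yx|\leq\delta x^2/5+5|y|^2/\delta$. The second follows from
\[
\frac{|d\zeta|}{2\Re\zeta}=\frac{|du|}{|u|^2-1}=\frac{\eps\,dx}{2\sinh\eps\delta},
\]
and the third from \eqref{eq:A}.
\end{proof}

\subsection{The expansion}
For $|\eps\zeta|<2$, \eqref{eq:scal} gives
\[
V(\zeta)=\sum_{k=0}^\infty\Big(\frac h4\Big)^k\Big(\frac2h+Y-\frac{2/h+t}{2k+1}\Big)\zeta^{2k+1}=\frac{\zeta^3}3-t\zeta+W(\zeta).
\]
Here $W(\zeta)$ is obtained by substituting $\zeta^k$ for $p_k$ in
\begin{equation}\label{eq:W}
W:=Y\sum_{k=0}^\infty\Big(\frac h4\Big)^kp_{2k+1}+\sum_{k=1}^\infty\Big(\frac h4\Big)^k\Big(\frac{k+1}{2k+3}\,p_{2k+3}-\frac t{2k+1}\,p_{2k+1}\Big).
\end{equation}
Since $Y=y-hy^2/4+\cdots$, this is a power series in $(h,y)$ without constant term, with coefficients in $\Q[t,p_1,p_3,\ldots]$. Let $[e^W]_M$ be the part of $e^W$ of total degree less than $M$ in $(h,y)$.

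\begin{theorem}\label{thm:poisson}
There is an absolute constant $C_0$ such that, for each fixed $M\geq1$ and $n\to\infty$,
\[
\det\big(I-\xi H_l(w)^2\big)=\cR\big([e^W]_M\big)F(t;\xi)+O\big(\eps^{M/2}e^{C_0T^{3/2}}\big),
\]
uniformly for $1\leq T\leq\log n$, $|t|\leq T$, and complex $y$, $\xi$ with $|y|\leq\eps\log n$, $|\xi|\leq2$.
\end{theorem}

\begin{proof}
Put $\delta=1/T$ and $X=(\log n)^2$. Let $W_\tau$ be $W$ with $(h,y)$ replaced by $(\tau h,\tau y)$, and write $e^{W_\tau(\zeta)}=\sum_j\tau^jq_j(\zeta)$. Then $q_0=1$, and $q_j$ is a polynomial in $\zeta,t,h,y$ that is homogeneous of degree $j$ in $(h,y)$. Define
\[
Q_\tau:=\sum_{j<M}\tau^jq_j,\qquad\bB_\tau:=\bA[Q_\tau\phi_t;\Gamma_\delta].
\]

\emph{A priori bounds.} We have $|\phi_t(\delta+ix)|\leq e^{2-\delta x^2}$. By \eqref{eq:A}, the operator $\bA[q_j\phi_t;\Gamma_\delta]$ has trace norm at most $CT^{3/2}$ for $j=0$, and $O(\eps^j(\log n)^{C_j})$ for $j\geq1$. Together with \eqref{eq:Vbound} this shows that, for $n\geq n_0(M)$ and with an absolute constant $C$,
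\begin{equation}\label{eq:apriori}
\|\bB\|_1\leq CT^{3/2},\qquad\|\bB_\tau\|_1\leq CT^{3/2}\quad(|\tau|\leq\eps^{-1/2}).
\end{equation}

\emph{Comparison of $\bB$ with $\bB_1$.} For $|\zeta|\leq2X$, $|\tau|\leq\eps^{-1/2}$ and large $n$, the series $W_\tau(\zeta)$ converges and has modulus at most $1$. Cauchy's estimate in $\tau$ gives
\begin{equation}\label{eq:taylor}
e^{W(\zeta)}-Q_1(\zeta)=O(\eps^{M/2})\qquad(|\zeta|\leq2X).
\end{equation}
Since $\delta X^2\geq(\log n)^3$, the parts $|x|\geq X$ of $\Sigma_\delta$ and $\Gamma_\delta$ contribute $O(n^{-\infty})$ in trace norm to $\bB$ and $\bB_1$. The remaining arc of $\Sigma_\delta$ is
\[
\zeta=\frac2\eps\tanh\frac{\eps(\delta+ix)}2=\delta+ix+O(hX^3),\qquad|x|\leq X.
\]
By Cauchy's theorem we replace it by the segment $[\delta-iX,\delta+iX]$ and two segments of length $O(hX^3)$ that join the endpoints. On those two, $\Re\zeta\geq\delta/2$ and $|e^V|\leq Ce^{-\delta X^2}$, so they contribute $O(n^{-\infty})$ as well. On the long segment we use $e^V=\phi_te^W$ and \eqref{eq:taylor}. The result is
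\[
\|\bB-\bB_1\|_1=O(\eps^{M/2}T^{3/2}).
\]

\emph{The determinant.} Consider the entire function $\Delta(\tau):=\det(I-\xi\bB_\tau^2)$. By \eqref{eq:lip} and \eqref{eq:apriori}, it is bounded by $e^{CT^{3/2}}$ for $|\tau|\leq\eps^{-1/2}$. The Lipschitz bound in \eqref{eq:lip} and Cauchy's estimate show that both differences
\[
\det(I-\xi\bB^2)-\Delta(1),\qquad\Delta(1)-\sum_{j<M}[\tau^j]\Delta
\]
are $O(\eps^{M/2}e^{C_0T^{3/2}})$ with an absolute $C_0$. By \eqref{eq:series}, $\Delta(\tau)$ equals the series \eqref{eq:bracket} with $g$ replaced by $\prod_aQ_\tau(\zeta_a)Q_\tau(\eta_a)$, and this series converges locally uniformly in $\tau$. For odd $k$ we have $p_k=\sum_a(\zeta_a^k+\eta_a^k)$, so the product agrees with $e^{W_\tau}$ modulo $\tau^M$. Hence $\sum_{j<M}[\tau^j]\Delta=\langle[e^W]_M\rangle$, and Thm.~\ref{thm:reduction} completes the proof.
\end{proof}

\subsection{Tail bounds}

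\begin{lemma}\label{lem:Ptails}
Let $H=H_l(\sqrt n)$. For each $\gamma>0$ there is $C$ such that, for all integers $n\geq1$ and $l\geq0$,
\[
\|H\|_1\leq Ce^{-\gamma t},\qquad\tr H^2\geq\gamma|t|-C\quad\text{if }t\leq0.
\]
Consequently $P_\kappa(n;l)-\mathbf 1_{t>0}=O(e^{-\gamma|t|})$ for each $\gamma>0$, uniformly in $n$ and $l$.
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:Vbound} with $y=0$ and $\delta=\gamma$. For the second, use \eqref{eq:trA} to choose $b>0$ with $\tr\bA_{-b}^2-\tr\bA_0^2>\gamma b$. Taking the coefficient of $\xi$ in Thm.~\ref{thm:poisson}, with $M=1$ and $y=0$, shows that $\tr H^2-\tr\bA_t^2\to0$ uniformly for bounded $t$. Regard
\[
\tr H^2=\sum_k(k-l)_+J_k(2\sqrt n)^2
\]
as a function of $t$ on its lattice. It is convex and nonnegative. For large $n$, its chord between the lattice points nearest to $-b$ and $0$ has slope less than $-\gamma$. So all slopes further left are less than $-\gamma$, which proves the bound. The remaining $n$ involve only finitely many $l$ with $t\leq0$.

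Finally, $H$ is a real Hankel matrix with a unimodular symbol, hence a self-adjoint contraction. The last claim now follows from \eqref{eq:markov} and \eqref{eq:BOO}.
\end{proof}

\part*{Part II: Permutations of Fixed Size}

\section{De-Poissonization and the Main Expansion}\label{sect:main}

\subsection{The differential operators}
The diagonal Poisson--Charlier polynomials $b_k$ (see \cite{JS} and \cite[App.~A.1]{B1}) are defined by
\[
\sum_{k=0}^\infty b_k(n)x^k=n!\,[z^n]\,e^ze^{x(z-n)}=\exp\big(n(\log(1+x)-x)\big).
\]
They have rational coefficients and $\deg b_k\leq k/2$. If $z=n(1+hy)$, then $y=h^2(z-n)$, and therefore
\begin{equation}\label{eq:E}
\cE(y^k):=n!\,[z^n]\,e^zy^k=k!\,h^{2k}\,b_k(h^{-3}).
\end{equation}
This is a rational combination of the powers $h^{2k-3i}$, $0\leq i\leq k/2$, whose exponents are at least $k/2$. Treating $h$, $t$ and the $p_k$ as constants, we can thus apply $\cE$ termwise to formal power series in $(h,y)$. We define $\cD_0=1,\cD_1,\cD_2,\ldots$ by
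\begin{equation}\label{eq:D}
\sum_{j=0}^\infty h^j\,\cD_j:=\cR\,\cE\big(e^W\big).
\end{equation}
For example, $\cE(y)=0$ and $\cE(y^2)=-h$, which gives
\[
\cD_1=\cR\Big(\frac{p_5}{10}-\frac{tp_3}{12}-\frac{p_1^2}2\Big)=-\frac{t^2}{60}\,\partial-\frac35\,\partial^2.
\]
The next order yields
\[
\cD_2=\Big(\frac{2t^3}{1575}-\frac{139}{350}\Big)\partial+\Big(\frac{t^4}{7200}-\frac{43t}{350}\Big)\partial^2+\frac{t^2}{100}\,\partial^3+\frac9{50}\,\partial^4 .
\]
Both agree with the formulae in \cite[Thm.~5.1]{B1}.

\begin{lemma}\label{lem:structure}
For $j\geq1$, the operator $\cD_j$ is a rational linear combination of the $t^i\partial^k$ with
\[
k\geq1,\qquad i+2k\leq4j,\qquad j+k-i\in\{0,3,6,\ldots\}.
\]
The coefficient of $\partial^{2j}$ is $(-3/5)^j/j!$.
\end{lemma}

\begin{proof}
Rationality and $k\geq1$ follow from Thm.~\ref{thm:reduction}. Define two additive weights on monomials by
\[
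\begin{array}{c|cccc}
&t&h&y&p_k\\\hline
\omega&2&-8&-4&k+3\\
\sigma&1&-1&1&(k-3)/2
\end{array}
\]
The monomials of $W$ are $y(hy)^ih^kp_{2k+1}$ with $i,k\geq0$, and $h^kp_{2k+3}$, $h^ktp_{2k+1}$ with $k\geq1$. They all have $\omega\leq0$ and $\sigma=0$, and so do those of $e^W$. The substitution of $h^{2k-3i}$ for $y^k$ changes $(\omega,\sigma)$ by $(-12(k-2i),-3(k-i))$. The three terms on the right of \eqref{eq:loop} change $(\omega,\sigma)$ by $(0,0)$, $(0,-3)$ and $(-6,0)$. Hence every final monomial $h^jt^ip_1^k$ has $\omega\leq0$ and $\sigma\in\{0,-3,-6,\ldots\}$. These are the stated conditions.

The monomial $h^jp_1^{2j}$ has $\omega=0$ and no factor $t$. No step raises $\omega$ or removes a factor $t$, so we may discard at each stage all monomials with $\omega<0$ or with a factor $t$. Then $e^W$ becomes $\exp(yp_1+hp_5/10)$. The map $\cE$ turns this into $\exp(-hp_1^2/2+hp_5/10)$, and \eqref{eq:loop} replaces $p_5$ by $-p_1^2$. We end up with $\exp(-3hp_1^2/5)$.
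\end{proof}

\subsection{The distribution function}

\begin{theorem}\label{thm:main}
Fix integers $\kappa\geq1$, $m\geq0$ and a real number $\gamma>0$. Then
\begin{equation}\label{eq:main}
\prob(L_{n,\kappa}\leq l)=F_{[\kappa]}(t)+\sum_{j=1}^m\cD_jF_{[\kappa]}(t)\,n^{-j/3}+O\big(n^{-(m+1)/3}e^{-\gamma|t|}\big),\qquad t=t_l(n),
\end{equation}
uniformly for all $n\geq1$ and $l\in\Z$. The operators $\cD_j$ are given by \eqref{eq:D} and have the form stated in Lemma~\ref{lem:structure}.
\end{theorem}

Thm.~\ref{thm:poisson} controls $P_\kappa(z;l)$ on a short arc of the circle $|z|=n$. The next lemma controls it on the rest. For $\kappa=1$, Xia's bound quoted in the introduction would serve equally well.

\begin{lemma}\label{lem:corner}
There is $c>0$ such that, for $l\geq\sqrt n$ and $z=ne^{i\theta}$ with $|\theta|\leq\pi$,
\[
|e^{z-n}P_\kappa(z;l)|\leq e^{-cn\theta^2}+2e^{-\sqrt n/2}.
\]
\end{lemma}

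\begin{proof}
Take a Poisson process of intensity $n$ in the unit square. Let $\mathcal N$ be its number of points and $\lambda$ the shape of the permutation it defines. Then
\[
e^{z-n}P_\kappa(z;l)=\E\big(e^{i\theta\mathcal N}\mathbf 1_{\lambda_\kappa\leq l+\kappa-1}\big).
\]
We show that, with high probability, the indicator does not depend on the points in the corner $\Omega=[0,\alpha]\times[1-\alpha,1]$, where $\alpha=1/100$.

An increasing chain that meets $\Omega$ lies in the union of the strips $[0,\alpha]\times[0,1]$ and $[0,1]\times[1-\alpha,1]$. With $q=\lceil\sqrt n/2\rceil$, the expected number of chains of $q$ points in one strip is
\[
(\alpha n)^q/q!^2\leq(4e^2\alpha)^q\leq e^{-q}.
\]
So, outside an event of probability at most $2e^{-\sqrt n/2}$, every chain that meets $\Omega$ has fewer than $\sqrt n$ points. Suppose this is the case.

By Greene's theorem \cite{Gr}, $\lambda_1+\cdots+\lambda_j$ is the largest total size of $j$ disjoint chains. Hence
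\[
S(b):=\sum_i(\lambda_i-b)_+=\max_{j\geq0}\,(\lambda_1+\cdots+\lambda_j-jb)
\]
is the maximum of $\sum_i(|\mathcal C_i|-b)$ over all families of disjoint chains $\mathcal C_i$. If $b\geq\sqrt n$, a maximizing family avoids $\Omega$, so deleting the points in $\Omega$ does not change $S(b)$. For an integer $b$, the number of rows longer than $b$ is $S(b)-S(b+1)$. Thus the deletion does not change the indicator.

At a cost of $2e^{-\sqrt n/2}$ we may therefore replace the indicator by one that depends only on the points outside $\Omega$. By independence, the expectation then contains as a factor the characteristic function of the number of points in $\Omega$. Its modulus is $e^{-\alpha^2n(1-\cos\theta)}$, and the other factor has modulus at most $1$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Let $\rho_m$ be the remainder in \eqref{eq:main}. For any single $n$ the claim follows from Lemma~\ref{lem:Ftails}, so let $n$ be large. Put $T=(K\log n)^{2/3}$. By Lemma~\ref{lem:Ftails} we can fix $K=K(m)$ such that
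\begin{equation}\label{eq:outside}
\sum_{j=0}^mh^j\cD_jF_{[\kappa]}(t)=\mathbf 1_{t>0}+O(h^{m+1})\qquad(|t|\geq T-1).
\end{equation}
Next fix $M>2m$ so large that $\eps^{M/2}e^{C_0T^{3/2}}=n^{C_0K-M/12}\leq h^{m+1}$. This is possible because $C_0$ does not depend on $M$.

\emph{Step 1: the window $|t|\leq T$.} Let $U(y):=\cR([e^W]_M)F_{[\kappa]}(t)$. This is a polynomial in $y$, and its coefficients are bounded by Lemma~\ref{lem:Ftails}. With $z=ne^{i\theta}$ and $y=(e^{i\theta}-1)/h$, Cauchy's formula and \eqref{eq:E} give
\[
\prob(L_{n,\kappa}\leq l)-\cE(U)=\frac{n!\,e^n}{2\pi n^n}\int_{-\pi}^\pi e^{z-n}\big(P_\kappa(z;l)-U(y)\big)e^{-in\theta}\,d\theta .
\]
The prefactor is $O(\sqrt n)$, and $|e^{z-n}|\leq e^{-2n\theta^2/\pi^2}$.

If $|\theta|\leq n^{-1/2}\log n$, then $|y|\leq\eps\log n$. Since $|\Pi_\kappa f|\leq\kappa\max_{|\xi|\leq2}|f(\xi)|$, Thm.~\ref{thm:poisson} and \eqref{eq:BOO} give $P_\kappa-U=O(h^{m+1})$ there. So this arc contributes $O(h^{m+1})$. On the rest of the circle $e^{z-n}U(y)$ is $O(n^{-\infty})$, and so is $e^{z-n}P_\kappa(z;l)$ by Lemma~\ref{lem:corner}.

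The map $\cE$ sends monomials of degree at least $M$ in $(h,y)$ to terms of order at least $M/2>m$ in $h$. Hence $\cR\cE([e^W]_M)$ is a polynomial in $h$ that agrees with \eqref{eq:D} up to order $h^m$. Its higher coefficients are operators with polynomial coefficients and no term of order zero, so they map $F_{[\kappa]}$ to bounded functions. This proves $\rho_m=O(h^{m+1})$ for $|t|\leq T$.

\emph{Step 2: all $l$.} The smallest and the largest $l$ in the window have $|t|\geq T-1$. By Step~1 and \eqref{eq:outside}, the probability $\prob(L_{n,\kappa}\leq l)$ is $O(h^{m+1})$ at the former and $1-O(h^{m+1})$ at the latter. By monotonicity in $l$, the same holds beyond these two values. Using \eqref{eq:outside} again, we get
\begin{equation}\label{eq:unweighted}
\sup_{l\in\Z}|\rho_m|=O(h^{m+1})\qquad\text{for every }m.
\end{equation}

\emph{Step 3: the weight.} A Poisson variable of mean $n$ equals $n$ with probability at least $c/\sqrt n$. Lemma~\ref{lem:Ptails} therefore gives
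\begin{equation}\label{eq:crude}
\prob(L_{n,\kappa}\leq l)-\mathbf 1_{t>0}=O\big(\sqrt n\,e^{-2\gamma|t|}\big)
\end{equation}
for $l\geq0$. This extends to $l<0$, because the probability is monotone in $l$ and vanishes for $l\leq-\kappa$. Put $m'=2m+3$. By Lemma~\ref{lem:Ftails}, $\rho_{m'}$ also satisfies the bound in \eqref{eq:crude}. The geometric mean of this bound and \eqref{eq:unweighted} gives $\rho_{m'}=O(h^{m+1}e^{-\gamma|t|})$. By Lemma~\ref{lem:Ftails} again, the same estimate holds for $\rho_m-\rho_{m'}=\sum_{m<j\leq m'}h^j\cD_jF_{[\kappa]}$.
\end{proof}

\begin{remark}
Thm.~\ref{thm:poisson} can be differentiated at $y=0$, by Cauchy's estimate and a larger choice of $M$. So the $\cD_jF$ arise from inserting the expansions of the derivatives $P^{(k)}(n;l)$ into $\sum_kb_k(n)P^{(k)}(n;l)$. This is how the $F_j^D$ are constructed in \cite{B1}, and hence $F_j^D=\cD_jF$. The Stirling-type expansions of \cite[Thm.~6.1]{B1} depend on tameness only through \eqref{eq:old}, so they are now unconditional too.
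\end{remark}

\begin{remark}
Since $\int_\R\cD_1F\,dt=-M_2/60\neq0$, the error $\sup_l|\prob(L_n\leq l)-F(t_l(n))|$ has the exact order $n^{-1/3}$. On the other hand, the remainder in \eqref{eq:main} is a weighted absolute error. We make no claim about relative errors in the regimes of moderate or large deviations.
\end{remark}

\subsection{The point probabilities}

\begin{corollary}\label{cor:pdf}
For fixed $\kappa$, $m$, $\gamma$, and uniformly for all $n\geq1$ and $l\in\Z$,
\[
n^{1/6}\,\prob(L_{n,\kappa}=l)=\sum_{j=0}^mF^*_{\kappa,j}(t)\,n^{-j/3}+O\big(n^{-(m+1)/3}e^{-\gamma|t|}\big),\qquad t=t_{l-1/2}(n),
\]
with the Schwartz functions
\[
F^*_{\kappa,j}:=\sum_{i=0}^j\frac{\partial^{2i+1}\cD_{j-i}F_{[\kappa]}}{4^i\,(2i+1)!}.
\]
\end{corollary}

\begin{proof}
Apply \eqref{eq:main}, with $m+1$ in place of $m$, at $l$ and at $l-1$. The two arguments are $t\pm\eps/2$. Subtract, divide by $\eps$, and expand about $t$ by Taylor's formula. Lemma~\ref{lem:Ftails} bounds the Taylor remainders.
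\end{proof}

For $\kappa=1$ this is stronger than the uniform tails hypothesis of \cite[\S7]{B1}, which has the weight $e^{-c|t|^{3/5}}$.

\section{Expected Value and Variance}\label{sect:moments}

\begin{theorem}\label{thm:moments}
For fixed integers $\kappa\geq1$ and $k,m\geq0$,
\begin{equation}\label{eq:moments}
\E\bigg(\Big(\frac{L_{n,\kappa}-\frac12-2\sqrt n}{n^{1/6}}\Big)^k\bigg)=\sum_{j=0}^mn^{-j/3}\int_\R t^kF^*_{\kappa,j}(t)\,dt+O(n^{-(m+1)/3}).
\end{equation}
In particular,
\begin{align*}
\E(L_n)&=2\sqrt n+\frac12+\sum_{j=0}^m\mu_j\,n^{1/6-j/3}+O(n^{-1/6-m/3}),\\
\Var(L_n)&=\sum_{j=0}^m\nu_j\,n^{1/3-j/3}+O(n^{-m/3}).
\end{align*}
Each $\mu_j$ is a rational linear combination of the Tracy--Widom moments $M_{j+1},M_{j-2},M_{j-5},\ldots$ with nonnegative index. Each $\nu_j$ is a rational polynomial of degree at most two in the moments.
\end{theorem}

\begin{proof}
Multiply the expansion of Corollary~\ref{cor:pdf} by $\eps t^k$ and sum over $l$. The points $t$ run through a lattice of mesh $\eps$, so the remainders add up to $O(h^{m+1})$. For a Schwartz function $g$, Poisson summation gives $\eps\sum_lg(x+\eps l)=\int_\R g+O(n^{-\infty})$, uniformly in $x$. This proves \eqref{eq:moments}, and the cases $k=1,2$ give the mean and the variance.

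For $k\geq1$, integration by parts shows that $\int_\R t^i\partial^kF\,dt$ is an integer multiple of $M_{i-k+1}$, and that it vanishes if $i-k+1<0$. It also shows that $\mu_0=M_1$ and $\mu_j=-\int_\R\cD_jF\,dt$ for $j\geq1$. The form of the coefficients now follows from Lemma~\ref{lem:structure}.
\end{proof}

The operators $\cD_1$ and $\cD_2$ give \eqref{eq:meanintro}, as well as $\nu_0=M_2-M_1^2$ and $\nu_1=(M_3-M_1M_2)/30-67/60$. Numerical values of these and further coefficients can be found in \cite[\S7]{B1}.

\section{Expansions for Involutions}\label{sect:inv}

The GOE and GSE Tracy--Widom distributions, normalized as in \cite{BR2}, are (see \cite{FS,B2})
\[
F_{\rm GOE}(t)=\det(I-\bA_t),\qquad F_{\rm GSE}(t)=\tfrac12\big(\det(I-\bA_t)+\det(I+\bA_t)\big).
\]
For $l\geq1$ we consider three probabilities $\pi_n(l)$, each with its limit distribution $G$.
\begin{itemize}
\item[(a)] A uniform involution of $n$ letters has no increasing subsequence longer than $l$. Here $G=F_{\rm GOE}$.
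\item[(b)] A uniform fixed-point free involution of $n$ letters has no decreasing subsequence longer than $l$, where $n$ is even and $l$ is odd. Here $G=F_{\rm GOE}$.
\item[(c)] A uniform fixed-point free involution of $n$ letters has no increasing subsequence longer than $l+1$, where $n$ is even. Here $G=F_{\rm GSE}$.
\end{itemize}

\begin{theorem}\label{thm:inv}
In each of the three cases, for fixed $m\geq0$ and $\gamma>0$, and uniformly in $n$ and $l$,
\[
\pi_n(l)=G(t)+\sum_{j=1}^m\tilde\cD_jG(t)\,n^{-j/6}+O\big(n^{-(m+1)/6}e^{-\gamma|t|}\big),\qquad t=t_l(n).
\]
The differential operator $\tilde\cD_j$ has coefficients in $\Q[t]$, order at most $j$, and no term of order zero. In case {\rm(a)}, $\tilde\cD_1=\partial$ and $\tilde\cD_2=-\frac{t^2}{60}\partial-\frac7{10}\partial^2$. Cases {\rm(b)} and {\rm(c)} share their operators, which vanish for odd $j$, and there $\tilde\cD_2=-\frac{t^2}{60}\partial-\frac65\partial^2$.
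\end{theorem}

\begin{proof}
Let $g_l^\pm(w)$ be the Haar average of $e^{w\tr U}$ over the orthogonal matrices $U$ of size $l+1$ with determinant $\pm1$. By \cite{Ra,BR1} (see also \cite[\S2]{B2}), the exponential generating functions of the involutions counted in (a), (b), (c) are $e^wg_l^-$, $g_l^-$ and $(g_l^-+g_l^+)/2$. The Basor--Ehrhardt identities \cite{BE} (see \cite{CJ} for their form as group averages) give
\[
g_l^\pm(w)=e^{w^2/2}\det(I\pm H_l(w)).
\]
Put $E(w)=e^{w+w^2/2}$ in (a), and $E(w)=e^{w^2/2}$ in (b) and (c). Put $D_l(w)=\det(I-H_l(w))$ in (a) and (b), and let $D_l(w)$ be the mean of the two determinants $\det(I\pm H_l(w))$ in (c). Then
\[
\pi_n(l)=\tilde\cE(D_l),\qquad\tilde\cE(f):=\frac{[w^n]\,E(w)f(w)}{[w^n]\,E(w)}.
\]
We now supply the counterpart of each ingredient in the proof of Thm.~\ref{thm:main}.

\emph{Loop equations.} By Andr\'eief's identity and Cauchy's determinant formula,
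\[
\det(I-\xi\bA[\phi;\Gamma_\delta])=\sum_{N=0}^\infty\frac{(-\xi)^N}{N!}\int\prod_{a<b}\Big(\frac{\zeta_a-\zeta_b}{\zeta_a+\zeta_b}\Big)^2\prod_{a=1}^N\frac{d\mu(\zeta_a)}{2\zeta_a}.
\]
Take $\phi=\phi_t$ and define $\langle g\rangle$ by inserting a polynomial $g$ in the odd power sums $p_k=\sum_a\zeta_a^k$. For odd $k\geq3$ integrate by parts as in Lemma~\ref{lem:loop}. The quadratic term is now
\[
(k-3)\sum_a\zeta_a^{k-3}+\sum_{a\neq b}\bigg(\frac{\zeta_a^{k-2}-\zeta_b^{k-2}}{\zeta_a-\zeta_b}-\frac{\zeta_a^{k-2}+\zeta_b^{k-2}}{\zeta_a+\zeta_b}\bigg)=2\sum_{\substack{i+j=k-3\\ i,j\text{ odd}}}p_ip_j .
\]
With this one change, \eqref{eq:loop} holds and defines a reduction $\tilde\cR$ on $\Q[t,p_1,p_3,\ldots]$. Since $W$ involves odd power sums only, the proof of Thm.~\ref{thm:poisson} gives, under the same conditions,
\[
\det(I-\xi H_l(w))=\tilde\cR([e^W]_M)\det(I-\xi\bA_t)+O\big(\eps^{M/2}e^{C_0T^{3/2}}\big).
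\]

\emph{Tails.} We have $1+x\leq e^{x-x^2/4}$ on $[-1,1]$. For a self-adjoint trace class contraction $A$, this and \eqref{eq:lip} give
\[
0\leq\det(I\pm A)\leq e^{|\tr A|-\tr(A^2)/4},\qquad|\det(I\pm A)-1|\leq\|A\|_1e^{1+\|A\|_1}.
\]
These bounds replace \eqref{eq:markov}. The trace $\tr\bA_t=\frac12\int_t^\infty\Ai(x)\,dx$ is bounded, so Lemma~\ref{lem:Ftails} and its proof apply to $G$. Next take $y=0$ and $\delta=h$ in Lemma~\ref{lem:cayley}. Then $\Lambda$ is bounded above, because $t\geq-2/h$. Hence
\[
\tr H_l(\sqrt n)=\frac1{2\pi i}\oint_{|u|=e^{\eps h}}\frac{e^V\,du}{u^2-1}=O(\log n),
\]
and Lemma~\ref{lem:Ptails} yields $D_l(\sqrt n)-\mathbf 1_{t>0}=O(n^Ce^{-\gamma|t|})$ for every $\gamma$.

\emph{The outer arc.} Here we use the orthogonal analogue of the bound in \cite{Xia}. By case (c),
\[
|g_l^\pm(w)|\leq g_l^+(\Re w)+g_l^-(\Re w)\leq2e^{(\Re w)^2/2}.
\]
So $|E(w)D_l(w)|$ and $|E(w)|$ are at most $2E(\Re w)$. We extract coefficients on the circle $w=\sqrt n\,e^{i\theta}$. In (b) and (c) all functions are even, so the range $|\theta|\leq\pi/2$ suffices. The ratio $E(\Re w)/E(\sqrt n)$ equals $e^{-(n/2)\sin^2\theta}$, times $e^{-\sqrt n(1-\cos\theta)}$ in case (a). It is therefore $O(n^{-\infty})$ on the range of integration, except where $|\theta|\leq\frac12n^{-1/2}\log n$. On that arc $y=(e^{2i\theta}-1)/h$ satisfies $|y|\leq\eps\log n$.

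\emph{The functional $\tilde\cE$.} In (b) and (c) the substitution $z=w^2/2$ gives $\tilde\cE(y^k)=k!\,(2h^2)^kb_k(n/2)$, a rational polynomial in $h$ of order at least $k/2$. In (a) put $\theta=x/\sqrt n$. On the inner arc we have the asymptotic expansions
\[
\frac{E(w)e^{-in\theta}}{E(\sqrt n)}\sim e^{ix-x^2}\Big(1+\sum_{j\geq1}\eps^{3j}r_j(ix)\Big),\qquad y\sim\eps\sum_{j\geq0}\eps^{3j}\frac{(2ix)^{j+1}}{(j+1)!},
\]
with rational polynomials $r_j$. Moreover $\int_\R(ix)^ke^{ix-x^2}dx\in\sqrt\pi\,e^{-1/4}\,\Q$. By Laplace's method, $\tilde\cE(y^k)$ has an asymptotic expansion in $\eps^k\Q[[\eps^3]]$. In particular $\tilde\cE(y)=-\eps+O(\eps^4)$ and $\tilde\cE(y^2)=-\eps^2+O(\eps^5)$. In all three cases the same method gives
\begin{equation}\label{eq:weight}
n^{n/2}\,[w^n]E(w)\asymp n^{-1/2}E(\sqrt n).
\end{equation}

\emph{Conclusion.} Define $\sum_j\eps^j\tilde\cD_j:=\tilde\cR\tilde\cE(e^W)$ as a formal series. The weight $\omega$ of Lemma~\ref{lem:structure}, with $\omega(\eps)=-4$, shows that $\tilde\cD_j$ has order at most $j$. The first operators follow from $\tilde\cR(p_3)=-t\partial$ and $\tilde\cR(p_5)=-t^2\partial-2\partial^2$.

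By \eqref{eq:weight} the prefactor in Cauchy's formula is again $O(\sqrt n)$, and Steps~1 and~2 of the proof of Thm.~\ref{thm:main} give the expansion to all orders without the weight $e^{-\gamma|t|}$. (In case (b) the mesh is $2\eps$, which is at most $1$ for large $n$.) Finally, $D_l(\sqrt n)$ is an average of the $\pi_k(l)$ in which, by \eqref{eq:weight}, the index $k=n$ has weight at least $c/\sqrt n$. This gives \eqref{eq:crude} with a fixed power of $n$ in place of $\sqrt n$, and Step~3 applies with a larger $m'$.
\end{proof}

\appendix
\part*{Appendices}

\section{Failure of the Tameness Hypothesis}

Let $l_n$ be integers such that $t_{l_n}(n)$ is bounded. Let $\varpi_n$ be the monic polynomial whose zeros are the finitely many zeros of $P(z;l_n)$ in a fixed sector $|\arg z|\leq\pi/2+\vartheta$, $0<\vartheta<\pi/2$. The tameness hypothesis \cite[\S5.1 and Def.~A.2]{B1} includes the assertion that, for every such sequence and some $\nu>0$,
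\begin{equation}\label{eq:tame}
|\varpi_n(re^{i\theta})|=\varpi_n(r)\big(1+O(r^{-\nu})\big),
\end{equation}
uniformly in $\theta$ and in $|r-n|\leq n^{3/5}$.

\begin{theorem}\label{thm:tame}
There is a sequence $l_n$ with $t_{l_n}(n)$ bounded for which \eqref{eq:tame} fails.
\end{theorem}

\begin{proof}
The entire function $F$ has a zero. Indeed, $(\log F)''=-q^2$, where $q$ is the Hastings--McLeod solution of Painlev\'e~II \cite{TW}, and every transcendental solution of that equation has poles \cite{GLS}.

For integers $k\geq1$ let $f_k(y):=P(k^2+k^{4/3}y;2k)$. By \eqref{eq:lip}, \eqref{eq:BOO} and \eqref{eq:Vbound}, with $n=k^2$, $t=0$ and $\delta=1$, these entire functions are locally uniformly bounded. For real $y$ we have $t_{2k}(k^2+k^{4/3}y)\to-y$, so $f_k(y)\to F(-y)$ by the Poissonized limit law (the case $M=1$ of Thm.~\ref{thm:poisson}). By the theorems of Vitali and Hurwitz, $P(z;2k)$ has a zero $z_k=k^2+O(k^{4/3})$ for every large $k$. In particular $\arg z_k\to0$.

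Put $n_k=\lfloor|z_k|\rfloor$, so that $t_{2k}(n_k)$ is bounded, and pass to a subsequence along which $n_k$ increases strictly. Let $l_{n_k}=2k$, and let $l_n=\lfloor2\sqrt n\rfloor$ for all other $n$. For $n=n_k$ and $re^{i\theta}=z_k$, the left side of \eqref{eq:tame} is zero. But $\varpi_n(r)\neq0$, because $P(r;l_n)>0$.
\end{proof}

\section{The Conjectures of Shinault--Tracy and of Bornemann}

For real $t$ and $j,k\geq0$ let
\[
u_{jk}(t):=\tr\big((I-K_0)^{-1}\Ai^{(j)}\otimes\Ai^{(k)}\big)\big|_{L^2(t,\infty)}.
\]
The following representation was conjectured in \cite{ST} for $m=1$, and in \cite[App.~B.2]{B1} for all $m$.

\begin{theorem}\label{thm:minors}
Let $m\geq1$, let $j_1,\ldots,j_m,k_1,\ldots,k_m\geq0$, and put $d=m+\sum_a(j_a+k_a)$. There are $c_1,\ldots,c_d\in\Q[t]$ such that
\[
F(t)\det\big(u_{j_ak_b}(t)\big)_{a,b=1}^m=\sum_{i=1}^dc_i(t)F^{(i)}(t).
\]
\end{theorem}

\begin{proof}
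The left side is the coefficient of $x_1\cdots x_m$ in
\[
\det\Big(I-K_0+\sum_ax_a\Ai^{(j_a)}\otimes\Ai^{(k_a)}\Big)\Big|_{L^2(t,\infty)}=F(t)\det(\delta_{ab}+x_au_{j_ak_b}).
\]
This Fredholm determinant is given by \eqref{eq:series} with $\xi=1$, $\phi=\phi_t$ and
\[
\psi(\zeta,\eta)=\frac1{\zeta+\eta}-\sum_ax_a(-\zeta)^{j_a}(-\eta)^{k_a}.
\]
The matrix $\sC$ is invertible almost everywhere. There the determinant of $\psi$ in \eqref{eq:series} equals
\[
\det\sC\cdot\det(\delta_{ab}-x_aU_{j_ak_b}),\qquad U_{jk}:=\sum_{i,i'=1}^N(-\eta_{i'})^k(\sC^{-1})_{i'i}(-\zeta_i)^j .
\]
Border $\sC$ by one more row and column, with $\zeta_0=1/\alpha$ and $\eta_0=1/\beta$. We compute the ratio of the two determinants once as a Schur complement and once by Cauchy's formula. After division by $\alpha\beta$ this gives, for small $\alpha$ and $\beta$,
\begin{align*}
\frac1{\alpha+\beta}-\sum_{j,k\geq0}U_{jk}\,\alpha^k\beta^j&=\frac1{\alpha+\beta}\prod_{i=1}^N\frac{(1-\alpha\zeta_i)(1-\beta\eta_i)}{(1+\alpha\eta_i)(1+\beta\zeta_i)}\\
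&=\frac1{\alpha+\beta}\exp\Big(\sum_{k\geq1}\frac{p_k}k\big((-\beta)^k-\alpha^k\big)\Big).
\end{align*}
The exponent is divisible by $\alpha+\beta$. Hence $U_{jk}$ is a polynomial in $\Q[p_1,p_2,\ldots]$ that is homogeneous of degree $j+k+1$ and independent of $N$; up to sign it is a hook Schur function. Taking the coefficient of $x_1\cdots x_m$ in \eqref{eq:series}, we find
\[
F\det(u_{j_ak_b})=(-1)^m\big\langle\det(U_{j_ak_b})\big\rangle.
\]
The polynomial in the bracket is homogeneous of degree $d\geq1$, so Thm.~\ref{thm:reduction} applies.
\end{proof}

For example, $U_{00}U_{11}-U_{01}U_{10}=p_1^4/12-p_1p_3/3+p_2^2/4$. The reduction gives
\[
F\cdot(u_{00}u_{11}-u_{01}u_{10})=\frac16F'-\frac t3F''+\frac1{12}F^{(4)},
\]
in agreement with \cite[App.~B.2]{B1}.

\begin{remark}
By the Airy equation, a polynomial multiple of $\Ai$ or $\Ai'$ is a linear combination of derivatives of $\Ai$. By the Cauchy--Binet formula, adding a finite sum $\sum c_{jk}\Ai^{(j)}\otimes\Ai^{(k)}$ to $K_0$ multiplies $F$ by one plus a linear combination of minors of $(u_{jk})$. So Thm.~\ref{thm:minors} shows that every correction term produced by \cite[Thm.~2.1]{B1} is a linear combination of derivatives of $F$ with polynomial coefficients. The same argument covers all orders of the hard-to-soft edge transition \cite{B1,YZ} and, with real coefficients, of the soft-edge expansions in \cite{LMZ}.
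\end{remark}

\end{document}
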